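\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}

\title{Exact convergence rate of Wiener chaos expansions\\ for stochastic and rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
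\begin{document}
\maketitle

\begin{abstract}
We determine how fast the Wiener chaos expansion of the solution of a nonlinear stochastic differential equation converges. For analytic, bracket generating vector fields on a compact manifold, the mean-square error of the truncation at order $n$ is $\exp(-(1+o(1))(\log n)^2/(8\gamma^2T))$. Here $T$ is the time and $\gamma$, which is generically positive, is the maximal expansion rate of the associated control system. For rough differential equations driven by fractional Brownian motion with Hurst parameter $H\in(1/4,1/2)$ we also find the exact constant, and the power $2$ of $\log n$ becomes $1+2H$.
\end{abstract}

\section{Introduction}

Let $M\subset\R^{d'}$ be a compact connected real-analytic submanifold without boundary, of dimension $\nu\ge1$. For vector fields $V_0,\dots,V_d$ on $M$ and a $d$-dimensional Brownian motion $w$, we study the Stratonovich stochastic differential equation (SDE)
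\begin{equation}\label{sde}
dy_t=\sum_{i=1}^dV_i(y_t)\circ dw^i_t+V_0(y_t)\,dt,\qquad y_0=a\in M .
\end{equation}
By the theorem of Cameron and Martin \cite{cm}, a square integrable functional $F$ of $w$ is the sum of its projections $\Pi_mF$ onto the homogeneous Wiener chaoses. The mean-square error of the best approximation of $F$ by polynomials in $w$ of degree at most $n$ is
\[
\cE_n(F):=\sum_{m>n}\E\big[|\Pi_mF|^2\big].
\]
Formulas for the chaos expansion of a diffusion go back to Veretennikov and Krylov \cite{vk}, and truncated expansions are the basis of polynomial chaos methods (see \cite{lmr,hlrz,hps} for example).

At what rate does $\cE_n(y_T)$ tend to zero? For certain linear equations the rate is factorial \cite{lmr}. For a bounded holomorphic function on a strip, evaluated at a single Gaussian variable, Hille's theorem \cite{hille} gives $O(e^{-c\sqrt n})$. We show that the answer for \eqref{sde} is in general much slower than either, and we compute it.

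For a Lipschitz path $u$ in $\R^d$, let $\phi^u\colon M\to M$ send the initial value of the ordinary differential equation (ODE) $dx_t=\sum_{i=1}^dV_i(x_t)du^i_t$ to its terminal value. Set
\begin{equation}\label{gammaBM}
\gamma:=\lim_{\ell\to\infty}\frac1\ell\,\sup\big\{\log\|\nabla\phi^u(x)\|:\ x\in M,\ \mathrm{length}(u)\le\ell\big\}\in[0,\infty).
\end{equation}
The simplest case of our main result (Theorem \ref{main}) reads as follows.

\begin{theorem}\label{simple}
Suppose that $V_0,\dots,V_d$ are real-analytic, and that $V_1,\dots,V_d$ and their iterated brackets span every tangent space of $M$. Then, for all $T>0$ and $a\in M$,
\[
\lim_{n\to\infty}\frac{\log\cE_n(y_T)}{(\log n)^2}=-\frac1{8\gamma^2T}.
\]
The right hand side means $-\infty$ if $\gamma=0$.
\end{theorem}

The limit depends neither on the drift nor on the starting point. If $d\ge2$, then $\gamma>0$ unless a certain nonzero polynomial in the Taylor coefficients of $V_1,V_2$ vanishes (Lemma \ref{generic} and Remark \ref{jets}). For $dy=\cos y\circ dw^1+\sin y\circ dw^2$ on the circle, $\gamma=1$.

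Our proof is based on rough path (RP) theory and does not use the Markov property. Thus $w$ may be a fractional Brownian motion (fBM) with Hurst parameter $H\in(1/4,1/2]$, and \eqref{sde} is then a rough differential equation (RDE). Under a bracket condition we prove that
\[
\log\cE_n(y_T)\sim-\frac1{2T^{2H}}\Big(\frac{\log n}{2\gamma_H}\Big)^{1+2H}
\]
if $\gamma_H>0$. The constant $\gamma_H$ is defined as in \eqref{gammaBM}, with a fractional substitute for the length.

For general nonlinear equations, the available estimate is $\cE_n(F)=O(n^{-k})$ when $F$ has $k$ square integrable Malliavin derivatives. See Briand--Labart \cite{bl} and, for recent work on backward SDEs, \cite{dd,wwz}. With smooth coefficients this holds for every $k$, also for RDEs \cite{ina14}. Huschto, Podolskij and Sager \cite[Theorem 3.3]{hps} state a factorial rate for a class of nonlinear scalar SDEs, but that statement cannot hold in the generality given (Remark \ref{hpsrem}). To our knowledge, neither the upper nor the lower bound in Theorem \ref{simple} was known, even with an unspecified constant.

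The proof shows that $\cE_n(y_T)$ is, on the logarithmic scale, the probability that the Malliavin derivative of $y_T$ exceeds $\sqrt n$. It has two parts.
(i) We rotate $w$ towards an independent copy and continue the solution holomorphically in the angle. Estimating higher Malliavin derivatives of RDE solutions along an independent copy of the noise is a technique of Inahama \cite{ina14,ina23}, and the rotation is that of Maurey and Pisier \cite{pis}. To bound the radius of holomorphy we sharpen the argument of Cass, Litterer and Lyons \cite{cll}, which combines greedy partitions with Borell's inequality.
(ii) We construct a periodic control which nearly attains $\gamma_H$, and keep the solution near its orbit by finitely many corrections. The construction is akin to the Berger--Wang theorem on joint spectral radii \cite{bw}, but the cost is nonlocal when $H<1/2$. Rapidly oscillating Cameron--Martin shifts were used by Boedihardjo and Geng \cite{bg} to bound tails of rough integrals from below; the sharp exponent $1+2H$ for those tails was obtained in \cite{bgw}.

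The paper is arranged as follows. Section 2 relates $\cE_n$ to holomorphic continuation and to the Malliavin derivative on an abstract Wiener space. Section 3 collects what we need on fBM and RPs. Section 4 is deterministic and contains the construction of the periodic control. Parts (i) and (ii) are completed in Sections 5 and 6, and the main theorem is deduced in Section 7.

\medskip\noindent
{\bf Notation:} Until Section 7 we take $T=1$. We fix $H\in(1/4,1/2]$ and set
\[
q:=2/(1+2H)\in[1,4/3).
\]
The vector fields and a map $f\colon M\to\R^{d''}$ are always at least $C^\infty$. We write $\nabla$ for derivatives in the space variable and $D$ for the Malliavin derivative. For a map on $M$, $\|\nabla\phi(x)\|$ is the operator norm on $T_xM$. The spectral radius is denoted by $\spr$, and $\lambda_t=t$. The constants $c,C>0$ may change from line to line.

\section{Two inequalities from Malliavin calculus}

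Let $(\cW,\cH,\mu)$ be an abstract Wiener space and $\cK$ the closed unit ball of $\cH$, which is compact in $\cW$. We use the following standard facts (see \cite{borell,nu}).

\begin{enumerate}
\item[{\bf(a)}] (Borell's inequality) If $\cA\subset\cW$ is compact and $\mu(\cA)\ge1/2$, then $\mu(\cA+r\cK)\ge1-e^{-r^2/2}$ for all $r\ge0$.
\item[{\bf(b)}] By the Cameron--Martin formula and H\"older's inequality, for a Borel set $A$, $h\in\cH$ and $s>1$,
\[
\mu(A)\ge\mu(A-h)^{s/(s-1)}\exp(-s\|h\|_\cH^2/2).
\]
\item[{\bf(c)}] Write $a_m=\E[|\Pi_mF|^2]$. Then $\E[\|DF\|^2]=\sum_mma_m$. If $F$ belongs to the space $\mathbf D_\infty$ of smooth functionals, then $\sum_mm^ka_m<\infty$ for all $k$. The Ornstein--Uhlenbeck semigroup $P_t=\sum_me^{-mt}\Pi_m$ is given by Mehler's formula, and $\|DP_tF\|\le(2t)^{-1/2}\|F\|_{L^\infty}$ for real-valued $F$.
\end{enumerate}

For $(w,\theta)\in\cW^2$, equipped with $\mu\times\mu$, set $F_t(w,\theta)=F(w\cos t+\theta\sin t)$.

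\begin{proposition}\label{direct}
Let $F$ be bounded, let $b>0$, $c\in(0,1)$, and put $\rho_r=c\exp(-br^q)$. Suppose that there are $C_0>0$, a version of $(F_t)_{0\le t\le1}$ bounded by $C_0$, and events $\Omega_r$ $(r\in\N)$ of probability at least $1-e^{-r^2/2}$ with the following property: on $\Omega_r$, the restriction of $t\mapsto F_t$ to $[0,\rho_r)$ extends to a holomorphic function on $\{|\zeta|<\rho_r\}$ bounded by $C_0$. Then
\[
\limsup_{n\to\infty}\frac{\log\cE_n(F)}{(\log n)^{1+2H}}\le-\frac1{2(2b)^{1+2H}}.
\]
\end{proposition}

\begin{proof}
Let $S_m$ be a sum of $m$ independent symmetric signs. Mehler's formula gives
\[
\E[\langle F_s,F_t\rangle]=\sum_ma_m\cos^m(t-s)=\sum_ma_m\E[e^{i(t-s)S_m}].
\]
Hence $\Delta_t:=\sum_{j=0}^k(-1)^{k-j}\binom kjF_{jt}$ satisfies $\E[|\Delta_t|^2]=\sum_ma_m\E[|e^{itS_m}-1|^{2k}]$ for $0<t\le1/k$. Since $\E[S_m^{2k}]\ge m^k$, Fatou's lemma yields
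\[
\sum_mm^ka_m\le\liminf_{t\searrow0}t^{-2k}\E[|\Delta_t|^2].
\]
On $\Omega_r$ we have $|\Delta_t|\le C_0(4kt/\rho_r)^k$. This follows from Cauchy's estimate for the $k$th derivative if $kt\le\rho_r/2$, and from $|\Delta_t|\le2^kC_0$ otherwise. Decompose the probability space according to the least $r\ge0$ for which $\Omega_{r+1}$ occurs. For any $b'>b$ we obtain
\begin{equation}\label{moment}
\sum_mm^ka_m\le(Ck)^{2k}\sum_{r=0}^\infty\exp(-r^2/2+2kb'r^q),
\end{equation}
with $C$ independent of $k\in\N$.

Define $r_n$ by $2b'r_n^q=\log n$, and let $\kappa=r_n^{2-q}/(2qb')$ and $k=[\kappa]$. The function $r\mapsto-r^2/2+2\kappa b'r^q$ has its maximum $-r_n^2/2+\kappa\log n>0$ at $r_n$, and it is at most $-r^2/4$ for $r\ge Cr_n$. Therefore, for large $n$,
\[
\cE_n(F)\le n^{-k}\sum_mm^ka_m\le Cn\,r_n(Ck)^{2k}e^{-r_n^2/2}.
\]
The logarithm of the prefactor is $O(r_n^q+r_n^{2-q}\log r_n)=o(r_n^2)$. Since $2/q=1+2H$, letting $b'\searrow b$ finishes the proof.
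\end{proof}

The next inequality goes in the opposite direction. Its proof is modelled on the Jackson and Bernstein inequalities of approximation theory.

\begin{proposition}\label{inverse}
Let $F\in\mathbf D_\infty$ be bounded and $\ve\in(0,1)$. There is $C>0$ such that, for all $n\ge3$,
\[
\mu\big(\|DF\|>C\sqrt n\,(\log n)^5\big)\le C\big(e^{-(\log n)^3}+\cE_n(F)^{1-\ve}\big).
\]
\end{proposition}

\begin{proof}
We may assume that $F$ is real-valued and $|F|\le1$. Let $k=\lceil(\log n)^3\rceil$, $t=1/(ekn)$ and
\[
R:=\binom{2k}k^{-1}\sum_{j=-k}^k(-1)^j\binom{2k}{k+j}P_{j^2t}.
\]
The term $j=0$ is the identity, and the other coefficients have modulus at most $1$. By {\bf(c)},
\[
\|D(F-RF)\|\le2k(2t)^{-1/2}\le3k^{3/2}\sqrt n .
\]
Let $Z$ be a standard normal variable. Since $(2\sin(x/2))^{2k}=\sum_j(-1)^j\binom{2k}{k+j}e^{ijx}$, the operator $R$ acts on the $m$th chaos as multiplication by
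\[
\psi(m)=\binom{2k}k^{-1}\E\Big[\big(2\sin(\sqrt{2tm}\,Z/2)\big)^{2k}\Big].
\]
Thus $0\le\psi(m)\le4^k/\binom{2k}k\le2k$. Using $|\sin x|\le|x|$ we also get $\psi(m)\le k!\,(tm)^k$, which is at most $e^{-k}$ for $m\le n$. Chebyshev's inequality applied to $\|DRF\|$ gives
\[
\mu\big(\|DF\|>4k^{3/2}\sqrt n\big)\le\frac1{k^3n}\sum_mm\psi(m)^2a_m\le e^{-2k}+4\sum_{m>n}ma_m .
\]
By H\"older's inequality, the last sum is at most $\cE_n(F)^{1-\ve}(\sum_mm^{1/\ve}a_m)^\ve$.
\end{proof}

\section{Fractional Brownian motion and its lift}

From now on $(\cW,\cH,\mu)$ is the abstract Wiener space of $d$-dimensional fBM on $[0,1]$, normalized by $\E[|w^i_t-w^i_s|^2]=|t-s|^{2H}$.

\subsection{Cameron--Martin paths}

The energy of a continuous path $h$ on an interval $I$ is $Q_I(h):=\int_I|\dot h_t|^2dt$ if $H=1/2$, and
\[
Q_I(h):=\frac{(1+2H)\cot(\pi H)}{2\pi}\iint_{I\times I}\frac{|h_t-h_s|^2}{|t-s|^{2+2H}}\,ds\,dt\qquad\text{if }H<1/2 .
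\]
By Plancherel's theorem, $Q_\R(h)=(2\pi\Gamma(1+2H)\sin\pi H)^{-1}\int|\hat h(\xi)|^2|\xi|^{1+2H}d\xi$, where $\hat h(\xi)=\int e^{-it\xi}h_tdt$. By the spectral representation, this is the squared Cameron--Martin norm for fBM on the whole line. Consequently $\|h\|_\cH^2$ is the minimum of $Q_\R$ over the extensions of $h$. In particular, for $h_0=0$,
\begin{equation}\label{CM}
Q_{[0,1]}(h)\le\|h\|_\cH^2\le C\int_0^1|\dot h_t|^2dt .
\end{equation}

Our substitute for the length is the {\it cost}
\[
\omega_h(I):=\big(|I|^{2H}Q_I(h)\big)^{1/(1+2H)}.
\]
It is invariant under affine changes of time, including reversal. For $h$ of finite energy it is continuous in the endpoints of $I$. It is superadditive in $I$, being a weighted geometric mean of two superadditive functions. Morrey's inequality and scaling give $|h_t-h_s|^2\le C|t-s|^{2H}Q_{[s,t]}(h)$. As in \cite{fvemb}, it follows that
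\begin{equation}\label{qvar}
\|h\|^q_{q\text{-var},I}\le C\omega_h(I),\qquad\omega_h([0,1])\le\|h\|_\cH^q .
\end{equation}

\subsection{Facts from rough path theory}

Fix $p\in(1/H,4)$ with $1/p+1/q>1$. Let $d_p$ be the inhomogeneous $p$-variation distance between geometric RPs. By the {\it size} of an RP we mean its distance from the trivial one.

\begin{enumerate}
\item[{\bf(R1)}] Let $\Phi_t$ be the flow of an RDE with $C_{\rm b}^\infty$ coefficients on a Euclidean space. On RPs of bounded size, $\Phi_t(x)-x$, $\nabla\Phi_t(x)$ and $\nabla\Phi_t(x)^{-1}$ are bounded, and they are Lipschitz continuous in the RP and in $x$. The constants do not depend on $t$ or on the time interval. See \cite[Chapters 10, 11]{fv} and \cite[Section 4]{ina23}.
\item[{\bf(R2)}] The Young translation $T_h\mathbf x$ by a path of finite $q$-variation, the Young pairing, and the image of an RP under a linear map are jointly Lipschitz continuous on bounded sets. See \cite[Section 9.4]{fv} and \cite[Section 3]{ina23}.
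\item[{\bf(R3)}] Let $\cW_0$ be the set of $w$ whose lifted dyadic piecewise linear approximations converge in $d_p$, and call the limit $\mathbf w$. Then $\mu(\cW_0)=1$ and $\mathbf w$ is almost surely $1/p$-H\"older. For $w\in\cW_0$ and $h\in\cH$, we have $w+h\in\cW_0$, and its lift is $T_h\mathbf w$. See \cite[Chapter 15]{fv}.
\end{enumerate}

We extend $V_i$ and $f$ to $C_{\rm b}^\infty$ maps on $\R^{d'}$ and regard \eqref{sde} as the RDE driven by the Young pairing of $\mathbf w$ and $\lambda$. Its solution stays in $M$, and it is the Stratonovich solution if $H=1/2$. Let $J_t$ be the derivative of $y_t$ with respect to the initial value.

\begin{enumerate}
\item[{\bf(R4)}] The functional $F=f(y_1)$ belongs to $\mathbf D_\infty$; see \cite{ina14} and \cite[Section 7]{ina23}. For a Lipschitz path $g$ with $g_0=0$, we have almost surely (see \cite{cfv})
\begin{equation}\label{xi}
D_gF=\nabla f(y_1)\,\xi_1,\qquad\xi_t:=J_t\int_0^tJ_s^{-1}\sum_{i=1}^dV_i(y_s)\,dg^i_s\in T_{y_t}M .
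\end{equation}
\end{enumerate}

\begin{lemma}\label{short}
For $B,K>0$ there is $C>0$ with the following property. Let $w\in\cW_0$ have a lift of $1/p$-H\"older norm at most $B$. Let $h\in\cH$ and $I=[s,s']\subset[0,1]$ satisfy $\omega_h(I)\le K$. Then the lift of $(w+h,\lambda)$ has size at most $C$ on $I$. Moreover, for $t\in I$, the flow of \eqref{sde} from $s$ to $t$ driven by $w+h$, its derivative and the inverse of its derivative differ uniformly by at most $C|I|^{1/p}$ from those of the Young ODE $dx=\sum_{i=1}^dV_i(x)dh^i$.
\end{lemma}

\begin{proof}
The lift of $(w,\lambda)$ has size at most $C|I|^{1/p}$ on $I$. By \eqref{qvar}, {\bf(R2)} and {\bf(R3)}, the lifts of $(w+h,\lambda)$ and $(h,0)$ have bounded size and are at distance at most $C|I|^{1/p}$. Now use {\bf(R1)}.
\end{proof}

\section{Estimates for controlled ODE}

\subsection{The expansion rate}

A {\it control} is a Lipschitz path in $\R^d$ defined on a compact interval; only its increments matter. Its cost is $\omega$ of the whole interval. We write $u*u'$ for $u$ followed by $u'$, and $\bar u$ for the time reversal. Thus $\phi^{u*u'}=\phi^{u'}\circ\phi^u$ and $\phi^{\bar u}=(\phi^u)^{-1}$. Set
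\[
\Lambda(\ell):=\sup\{\log\|\nabla\phi^u(x)\|:\ x\in M,\ u\text{ has cost at most }\ell\}.
\]
This function is nonnegative and nondecreasing. It is finite by \eqref{qvar} and {\bf(R1)}. A control of cost at most $\ell+\ell'$ can be cut into two controls of costs at most $\ell$ and $\ell'$. So $\Lambda$ is subadditive, and
\begin{equation}\label{gamma}
\gamma=\gamma_H:=\lim_{\ell\to\infty}\Lambda(\ell)/\ell\in[0,\infty)
\end{equation}
exists. If $H=1/2$, the cost is at least the length, with equality at constant speed. Hence \eqref{gamma} agrees with \eqref{gammaBM}.

By time reversal, $\|\nabla\phi^u(x)^{-1}\|\le e^{\Lambda(\ell)}$ for $u$ of cost at most $\ell$. By \eqref{qvar} and the density of smooth paths for $Q_I$, the bound $\|\nabla\phi^h(x)\|\le e^{\Lambda(\ell)}$ holds for every continuous path $h$ of cost at most $\ell$.

If $H=1/2$, every control is called {\it admissible}. If $H<1/2$, a control is called admissible if its total increment is zero. The lower bound for $\cE_n$ requires two conditions.

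\begin{enumerate}
\item[{\bf(A1)}] If $H=1/2$, the fields $V_1,\dots,V_d$ and their iterated brackets span $T_xM$ for every $x$. If $H<1/2$, their brackets of length at least two already do so.
\item[{\bf(A2)}] The covectors $\nabla(f^j\circ\phi^u)(a)$, where $1\le j\le d''$ and $u$ runs over all controls, span $T^*_aM$.
\end{enumerate}

Note that {\bf(A2)} holds if $f$ is an immersion, for example the inclusion $M\subset\R^{d'}$. Under {\bf(A1)}, any two points of $M$ are joined by an admissible control of uniformly bounded length, and the length can be taken arbitrarily small for sufficiently close points. This is the Chow--Rashevskii theorem \cite[Section 3.2]{abb}. For $H<1/2$ we apply it to the bracket generating fields $(V_i,\partial_i)$ on $M\times\R^d$ and to points of $M\times\{0\}$.

\begin{lemma}\label{generic}
Assume {\bf(A1)}. Suppose that at some $x\in M$ the $1$-jets of the brackets of $V_1,\dots,V_d$ of length at least two span the space of all $1$-jets of vector fields at $x$. Then $\gamma>0$, and {\bf(A2)} holds for every nonconstant $f$.
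\end{lemma}

\begin{proof}
Let $\tilde V_i$ be the natural lift of $V_i$ to the bundle $GL(M)$ of linear frames. Lifting preserves brackets, and it identifies $1$-jets at $x$ with tangent vectors at a given frame over $x$. So the fields $(\tilde V_i,\partial_i)$ on $GL(M)\times\R^d$ are bracket generating over $x$. By the Chow--Rashevskii theorem, the group of all $\nabla\phi^u(x)$, where $\phi^u(x)=x$ and $u$ has zero total increment, is open in $GL(T_xM)$. It therefore contains all maps of positive determinant.

Take such a $u$ on $[0,1]$ with $\nabla\phi^u(x)=2\,\mathrm{Id}$. Its $m$-fold repetition is bounded and Lipschitz on $[0,m]$, uniformly in $m$. So it has energy $O(m)$ and cost $O(m)$, which proves $\gamma>0$.

If $f$ is nonconstant, the span in {\bf(A2)} is nonzero, since every point can be reached from $a$. It is invariant under $\nabla\phi^u(a)$ whenever $\phi^u(a)=a$. By conjugation these maps include all maps of positive determinant, so the span is $T_a^*M$.
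\end{proof}

\begin{remark}\label{jets}
For $d\ge2$ the jet condition is generic. In fixed coordinates, the determinant formed by the $1$-jets of $(\mathrm{ad}\,V_1)^{2j-1}V_2$, $1\le j\le\nu+\nu^2$, is a polynomial in the Taylor coefficients of $V_1,V_2$ at $x$. It is not the zero polynomial: for $V_1=\partial_1$ these jets consist of disjoint sets of derivatives of $V_2$, which can be prescribed freely.
\end{remark}

\subsection{Nearly optimal periodic controls}

In this subsection we assume {\bf(A1)}. Let $G$ be the group of all $\nabla\phi^u(a)$ with $\phi^u(a)=a$. Those which come from admissible $u$ form a normal subgroup $G_0$. For each $x\in M$ fix an admissible control $c_x$ from $a$ to $x$, of uniformly bounded length, and put
\[
A(u,x):=\nabla\phi^{c_x*u*\bar c_{x'}}(a)\in G,\qquad\text{where }x'=\phi^u(x).
\]
Then $A(u,x)\in G_0$ if $u$ is admissible, and
\begin{equation}\label{cocycle}
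A(u*u',x)=A(u',\phi^u(x))A(u,x),\qquad C^{-1}\le\frac{\|A(u,x)^{\pm1}\|}{\|\nabla\phi^u(x)^{\pm1}\|}\le C.
\end{equation}

A matrix of large norm may have a small spectral radius, so we first discard the nilpotent part. Let $\mathfrak A$ be the linear span of $G_0$, which is a unital algebra. Choose a basis $B_1,\dots,B_{i_0}\in G_0$ of it, and set
\[
\mathfrak N:=\{A\in\mathfrak A:\ \tr(BA)=0\text{ for all }B\in\mathfrak A\}.
\]
This is a two-sided ideal, invariant under conjugation by $G$. All positive powers of its elements have zero trace, so its elements are nilpotent. By Engel's theorem, $\mathfrak N^\nu=0$. Hence the subspaces $E_j=\mathfrak N^jT_aM$ form a $G$-invariant flag decreasing from $E_0=T_aM$ to $E_\nu=0$.

For $A$ in the span of $G$, let $\gr A$ be the induced map on $\bigoplus_jE_j/E_{j+1}$. In an orthogonal decomposition adapted to the flag, $A$ is block triangular and $\gr A$ is its block diagonal part. The map $\gr$ is linear and multiplicative, satisfies $\|\gr A\|\le\|A\|$, and vanishes on $\mathfrak N$. Since $\mathfrak N$ is the common kernel of the functionals $A\mapsto\tr(B_iA)$ on $\mathfrak A$,
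\begin{equation}\label{trace}
\|\gr A\|\le C\max_i|\tr(B_iA)|\le C\nu\max_i\spr(B_iA),\qquad A\in\mathfrak A .
\end{equation}

\begin{lemma}\label{diag}
Let $\Lambda^*(\ell)$ be the supremum of $\log\|\gr A(u,x)\|$ over $x\in M$ and controls $u$ of cost at most $\ell$. Then $\Lambda^*(\ell)\ge\gamma\ell$.
\end{lemma}

\begin{proof}
Constant controls show that $\Lambda^*(\ell)\ge0$. Cut a control $u$ of cost at most $m\ell$ into $m$ pieces of cost at most $\ell$. By \eqref{cocycle}, $A(u,x)$ is a product of $m$ matrices. Each is the sum of a block diagonal matrix of norm at most $e^{\Lambda^*(\ell)}$ and a strictly block triangular matrix of norm at most $Ce^{\Lambda(\ell)}$. When the product is expanded, all terms with $\nu$ or more strictly triangular factors vanish. Thus $e^{\Lambda(m\ell)}\le C_\ell\,m^\nu e^{m\Lambda^*(\ell)}$. Take logarithms, divide by $m$ and let $m\to\infty$.
\end{proof}

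For $m\in\N$, the intervals $[(j-1)/m,j/m]$, $1\le j\le m$, are called {\it cells}. We say that $h$ {\it follows} a control $u\colon[0,1]\to\R^d$ on the $j$th cell if it has the same increments there as $t\mapsto u_{mt-j+1}$.

\begin{proposition}\label{closing}
Assume {\bf(A1)} and $\gamma>0$, and let $\ve\in(0,1)$. There exist $\ell>0$ and a control $u$ with the following properties.
\\
{\rm(i)} $\phi^u(a)=a$ and $\spr\nabla\phi^u(a)>e^{(1-\ve)\gamma\ell}$.
\\
{\rm(ii)} To each admissible control $b$ of length at most $1$ one can assign a control $u[b]$ on $[0,1]$ with $\phi^{u[b]}=\phi^u\circ\phi^b$, so that the following holds for all $m\ge3$. If $h_0=0$, $h$ is constant on the first and last cells, and $h$ follows some $u[b]$ on each other cell (with $b$ depending on the cell), then
\[
\|h\|_\cH\le(1+\ve)(\ell m)^{H+1/2}.
\]
\end{proposition}

\begin{proof}
Fix an integer $N>4/\ve$, and let $I_j=[(j-1)/N,j/N]$ and $\eta=1/(2N)$. In this proof $o(\cdot)$ refers to $\ell\to\infty$, and constants may depend on $N$ but not on $\ell,m,b$. By Lemma \ref{diag} there are $x^\ell\in M$ and controls $z^\ell$ on $[0,1]$, of cost at most $\ell$ and with $z^\ell_0=0$, such that
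\begin{equation}\label{nearopt}
\log\|\gr A(z^\ell,x^\ell)\|\ge\gamma\ell-1 .
\end{equation}
Put $g^\ell=\ell^{-H-1/2}z^\ell$, so that $Q_{[0,1]}(g^\ell)\le1$.

\smallskip\noindent{\it Step 1: the energy is equidistributed.}
Let $s_j=NQ_{I_j}(g^\ell)$. Then $N^{-1}\sum_js_j\le1$ and $\omega_{z^\ell}(I_j)=(\ell/N)s_j^{1/(1+2H)}$. By \eqref{cocycle}, \eqref{nearopt} and \eqref{gamma},
\[
\gamma\ell-C\le\sum_j\Lambda(\omega_{z^\ell}(I_j))\le\frac{\gamma\ell}N\sum_js_j^{1/(1+2H)}+o(\ell).
\]
Since $\gamma>0$ and $s\mapsto s^{1/(1+2H)}$ is increasing and strictly concave, $s_j\to1$ for every $j$.

If $H<1/2$, this also implies
\begin{equation}\label{flat}
\|g^\ell\|_\infty\to0 .
\end{equation}
Indeed, the part of the double integral $Q_{[0,1]}(g^\ell)$ over $\bigcup_{i\ne j}I_i\times I_j$ tends to zero. The family $\{g^\ell\}$ is equicontinuous by Morrey's inequality. By Fatou's lemma, any uniform limit point $g$ satisfies $g_s=g_t$ for $s\in I_i$, $t\in I_j$, $i\ne j$. Hence $g\equiv g_0=0$.

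\smallskip\noindent{\it Step 2: closing the control.}
We define an admissible control $v$ which has the same increments as $z^\ell$ on $[1/N,1-1/N]$ and is constant on $[0,\eta]$ and on $[1-\eta,1]$. If $H=1/2$, we take $v$ constant on $I_1$ and on $I_N$. If $H<1/2$, we take $v=\chi z^\ell$, where $\chi$ is a fixed smooth $[0,1]$-valued function supported in $[\eta,1-\eta]$ and equal to $1$ on $[1/N,1-1/N]$. In the latter case
\[
Q_I(\chi g^\ell)^{1/2}\le Q_I(g^\ell)^{1/2}+C\|g^\ell\|_\infty,\qquad I\subset[0,1].
\]
By Step 1, in both cases
\begin{equation}\label{vcost}
Q_{[0,1]}(v)\le(1+o(1))\ell^{1+2H},\qquad\omega_v(I_1)\vee\omega_v(I_N)\le(1+o(1))\ell/N .
\end{equation}

Choose $x\in M$ so that the orbit of $x$ under $v$ and the orbit of $x^\ell$ under $z^\ell$ meet at time $1/N$. By \eqref{cocycle}, $A(z^\ell,x^\ell)$ is obtained from $A(v,x)$ by multiplying by two matrices on each side. These come from the restrictions of $v$ and $z^\ell$ to $I_1$ and $I_N$, so each has norm at most $\exp(\gamma\ell/N+o(\ell))$. Thus
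\[
\log\|\gr A(v,x)\|\ge(1-4/N)\gamma\ell-o(\ell).
\]
Since $A(v,x)\in G_0$, \eqref{trace} gives an index $i$ with $\spr(B_iA(v,x))>e^{(1-\ve)\gamma\ell}$ when $\ell$ is large. Let $\beta_i$ be a fixed admissible control with $\phi^{\beta_i}(a)=a$ and $\nabla\phi^{\beta_i}(a)=B_i$. With $x'=\phi^v(x)$, the control $u=c_x*v*\bar c_{x'}*\beta_i$ satisfies (i).

\smallskip\noindent{\it Step 3: the energy of repetitions.}
Set $u[b]=v+\tilde b$, where $\tilde b$ runs through $b*c_x$ at constant speed on $[0,\eta]$, is constant on $[\eta,1-\eta]$, and runs through $\bar c_{x'}*\beta_i$ at constant speed on $[1-\eta,1]$. Then $\phi^{u[b]}=\phi^u\circ\phi^b$, and $\tilde b$ is admissible with Lipschitz constant at most $C$. Accordingly write $h_t=X_{mt}+Y_{mt}$, where $X$ and $Y$ are paths on $[0,m]$ starting from $0$, built from the copies of $v$ and of the $\tilde b$'s respectively. Extend them by constants to $\R$. We claim that, uniformly in $m$,
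\begin{equation}\label{XY}
Q_\R(X)\le(1+o(1))m\ell^{1+2H},\qquad Q_\R(Y)\le Cm .
\end{equation}
For $H=1/2$ this is clear. For $H<1/2$, both paths vanish at the integers and outside $[0,m]$. So $Y$ is uniformly bounded and Lipschitz, which gives the second inequality. Two times in different intervals $[j,j+1]$ contribute to $Q_\R(X)$ only if one of them is in the support of $X$, and then they are at least $\eta$ apart. Hence $Q_\R(X)\le mQ_{[0,1]}(v)+Cm\|v\|_\infty^2$. The first inequality now follows from \eqref{flat} and \eqref{vcost}.

By scaling and \eqref{XY},
\[
\|h\|_\cH\le m^H\big(Q_\R(X)^{1/2}+Q_\R(Y)^{1/2}\big)\le m^{H+1/2}\big((1+o(1))\ell^{H+1/2}+C\big).
\]
This proves (ii) for large $\ell$.
\end{proof}

\section{RDE driven by a complex rotation of the noise}

In this section $V_0,\dots,V_d$ and $f$ are real-analytic. No bracket condition is needed.

The nearest-point projection onto $M$ is real-analytic near $M$. It extends to a holomorphic map $\pi$ on a neighbourhood $U$ of $M$ in $\C^{d'}$. If $U$ is small, $M_\C:=\{z\in U:\pi(z)=z\}$ is a closed complex submanifold of $U$, the complexification of $M$. We may also assume that $V_i\circ\pi$ and $f\circ\pi$ extend to bounded holomorphic maps on $U$, again denoted by $V_i$ and $f$. By analytic continuation the $V_i$ are tangent to $M_\C$. After shrinking $U$ and multiplying by a cut-off function, we regard them as $C_{\rm b}^\infty$ vector fields on $\C^{d'}=\R^{2d'}$ which are holomorphic on $U$.

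Fix $\eta_0\in(0,1)$ such that the closed $\eta_0$-neighbourhood of $M$ lies in $U$. For $x\in M$ and $z\in M_\C$ with $|z-x|\le\eta_0$, Taylor's formula for $\pi$ gives
\begin{equation}\label{tangent}
z-x=\nabla\pi(x)(z-x)+O(|z-x|^2),
\end{equation}
where $\nabla\pi(x)$ is the orthogonal projection onto $T_xM\otimes\C$.

\begin{proposition}\label{holo}
For every $b>\gamma$, the functional $F=f(y_1)$ satisfies the assumptions of Proposition \ref{direct} with some $c\in(0,1)$.
\end{proposition}

\begin{proof}
We apply Section 3 to the $2d$-dimensional fBM $(w,\theta)$. For $|\zeta|\le1$, take the image of the lift of $(w,\theta,\lambda)$ under the real-linear map
\[
(w,\theta,t)\mapsto(w\cos\zeta+\theta\sin\zeta,\ t)\in\C^d\times\R .
\]
Let $y^\zeta$ solve \eqref{sde} in $\C^{d'}$ with this driver. Thus the real and imaginary parts of the $i$th coordinate drive $V_i$ and $\sqrt{-1}\,V_i$ respectively. Piecewise linear approximation commutes with linear maps. Hence $f(y_1^t)$, $0\le t\le1$, is a bounded version of $F_t$.

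Choose a compact set $\cA$ of $2d$-dimensional paths, of measure at least $1/2$, on which the lift exists and has bounded $1/p$-H\"older norm. By Borell's inequality, $\Omega_r:=\cA+r\cK$ has the required probability. Fix $\ell$ with $\Lambda(\ell)+2\le b\ell$, and let $\delta>0$ be small.

Let $(w,\theta)\in\cA+g$ with $\|g\|_\cH\le r$. Starting from $t_0=0$, let $t_j\le1$ be the largest time such that $I_j=[t_{j-1},t_j]$ satisfies $\omega_g(I_j)\le\ell$ and $|I_j|\le\delta$. For each interval except possibly the last, one of these is an equality. By superadditivity and \eqref{qvar}, the number $N$ of intervals satisfies
\begin{equation}\label{count}
N\le r^q/\ell+1/\delta+1 .
\end{equation}

Let $\Phi^\zeta_{j,t}$ be the flow from $t_{j-1}$ to $t\in I_j$, and write $\Phi_j^\zeta=\Phi^\zeta_{j,t_j}$. By Lemma \ref{short} and {\bf(R2)}, the drivers have bounded size on $I_j$, and those with parameters $\zeta$ and $0$ are at distance $O(|\zeta|)$. So {\bf(R1)} gives
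\begin{equation}\label{crude}
|\Phi^\zeta_{j,t}(z)-\Phi^0_{j,t}(x)|\le C_1(|z-x|+|\zeta|),\qquad x,z\in\C^{d'} .
\end{equation}
The first $d$ components of $g$ have cost at most $\ell$ on $I_j$. By Lemma \ref{short} we can therefore fix $\delta$, depending only on $\ell$ and $\cA$, so that $\nabla\Phi_j^0(x)$ has norm at most $e^{\Lambda(\ell)+1}$ on $T_xM$ for all $x\in M$. This derivative is complex-linear, since the vector fields are holomorphic along the orbit, and it maps real vectors to real vectors. It thus has the same norm on $T_xM\otimes\C$. From \eqref{tangent}, \eqref{crude} and the Lipschitz continuity of $\nabla\Phi_j^0$ we obtain
\begin{equation}\label{fine}
|\Phi_j^\zeta(z)-\Phi_j^0(x)|\le e^{\Lambda(\ell)+1}|z-x|+C_1|z-x|^2+C_1|\zeta|
\end{equation}
for $x\in M$ and $z\in M_\C$ with $|z-x|\le\eta_0$. In \eqref{crude} and \eqref{fine}, $C_1\ge1$ is independent of $r$, $j$ and $(w,\theta)$.

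Put $\eta=\eta_0/(2C_1)$, $\sigma=e^{\Lambda(\ell)+2}$ and $d_j=|y^\zeta_{t_j}-y^0_{t_j}|$, and suppose that
\begin{equation}\label{disc}
|\zeta|<\eta/(C_1\sigma^N).
\end{equation}
If $y^\zeta_{t_{j-1}}\in M_\C$ and $d_{j-1}\le\eta$, then by \eqref{crude} the path $y^\zeta$ stays within $\eta_0$ of $M$ on $I_j$. Hence it stays in $M_\C$, and \eqref{fine} gives $d_j\le\sigma d_{j-1}+C_1|\zeta|$. Since $d_0=0$, induction shows that
\[
d_j\le C_1|\zeta|(1+\sigma+\dots+\sigma^{j-1})\le C_1\sigma^j|\zeta|\le\eta,\qquad 1\le j\le N .
\]
So $y^\zeta$ stays within $\eta_0$ of $M$ on all of $[0,1]$.

Now replace $(w,\theta)$ by its dyadic piecewise linear approximations. By {\bf(R1)} and {\bf(R2)}, the corresponding ODE solutions converge to $y^\zeta_t$ uniformly in $(t,\zeta)$. For $\zeta$ in the disc \eqref{disc} they eventually stay in $U$, and so they are holomorphic in $\zeta$. Therefore $\zeta\mapsto f(y_1^\zeta)$ is holomorphic on this disc and bounded by $\sup_U|f|$. Finally, $\sigma^N\le C\exp(br^q)$ by \eqref{count} and the choice of $\ell$.
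\end{proof}

\section{Tail of the Malliavin derivative}

In this section the vector fields and $f$ need only be smooth.

\begin{proposition}\label{tail}
Assume {\bf(A1)}, {\bf(A2)} and $\gamma>0$. Then $F=f(y_1)$ satisfies
\[
\liminf_{L\to\infty}L^{-(1+2H)}\log\mu\big(\|DF\|>e^L\big)\ge-\frac1{2\gamma^{1+2H}}.
\]
\end{proposition}

\begin{proof}
Fix $\ve\in(0,1)$ and take $\ell$ and $u$ from Proposition \ref{closing}. Put $\alpha=(1-\ve)\gamma\ell$ and $A=\nabla\phi^u(a)$. Using a chart, we identify the tangent spaces near $a$ with $\R^\nu$. Below, constants may depend on these choices but not on the number $m$ of cells.

\smallskip\noindent{\it Step 1: an expanding cone.}
Write $\R^\nu=E^+\oplus E^-$, where $E^+$ is the $A$-invariant subspace belonging to the eigenvalues of maximal modulus, and $E^-$ (possibly zero) belongs to the others. Since $\spr A>e^\alpha$, there are norms on $E^\pm$ and numbers $\rho_+>\rho_-\vee e^\alpha$ such that $|A\xi|\ge\rho_+|\xi|$ on $E^+$ and $|A\xi|\le\rho_-|\xi|$ on $E^-$. Let $\mathcal C=\{\xi:|\xi^-|\le|\xi^+|\}$. Then $A$ has an open neighbourhood $\mathcal O$ such that
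\begin{equation}\label{cone}
A'\xi\in\mathcal C,\qquad|(A'\xi)^+|\ge e^\alpha|\xi^+|\qquad(A'\in\mathcal O,\ \xi\in\mathcal C).
\end{equation}

\smallskip\noindent{\it Step 2: finitely many controls.}
We choose three kinds of controls on $[0,1]$. Let $\mathcal B$ be a sufficiently small closed coordinate ball centred at $a$.

{\it Initial control.} Since $V_1,\dots,V_d$ are bracket generating, there are indices $i_1,\dots,i_\nu$ such that
\[
(s_1,\dots,s_\nu)\mapsto\exp(s_\nu V_{i_\nu})\circ\dots\circ\exp(s_1V_{i_1})(a)
\]
has rank $\nu$ at some $s\in\R^\nu$. This is the main lemma in the proof of the Chow--Rashevskii theorem \cite[Section 3.2]{abb}. The map is $\phi^{v(s)}(a)$ for a piecewise linear control $v(s)$ depending linearly on $s$. Let $u^{\rm in}=v(s)*\overline{v(s)}$, so that $\phi^{u^{\rm in}}(a)=a$. By varying $s$ in the first half only, we find a control $g$ with $g_0=0$ such that
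\begin{equation}\label{init}
\frac d{d\tau}\Big|_{\tau=0}\phi^{u^{\rm in}+\tau g}(a)\in E^+\setminus\{0\}.
\end{equation}

{\it Middle controls.} Each $x\in\mathcal B$ is sent to $a$ by an admissible control $b$ of length at most $1$. If $\mathcal B$ is small, $b$ can be taken so short that $A\nabla\phi^b(x)\in\mathcal O$. Then $\Phi=\phi^{u[b]}$ satisfies
\begin{equation}\label{return}
\Phi(x)\in\mathrm{int}\,\mathcal B,\qquad\nabla\Phi(x)\in\mathcal O .
\end{equation}
These conditions are open in $(x,\Phi)$ for the $C^1$ topology. By compactness of $\mathcal B$, there are $\delta>0$ and finitely many controls of the form $u[b]$ with the following property: for each $x\in\mathcal B$, one of them is such that \eqref{return} holds for all $\Phi$ within $C^1$ distance $\delta$ of $\phi^{u[b]}$.

{\it Final controls.} By {\bf(A2)} there are finitely many controls $u^{\rm out}_i$ and $c>0$ such that, if $\mathcal B$ was chosen small enough,
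\begin{equation}\label{out}
\max_i|\nabla(f\circ\phi^{u^{\rm out}_i})(x)\,\xi|\ge2c|\xi|\qquad(x\in\mathcal B,\ \xi\in\R^\nu).
\end{equation}

\smallskip\noindent{\it Step 3: steering the solution.}
Let $\mathcal S_m$ be the set of paths starting from $0$ which follow $u^{\rm in}$ on the first cell, a final control on the last cell, and a middle control on each other cell. The first and last cells contribute $O(\sqrt m)$ to the $\cH$-norm, by \eqref{CM}. So Proposition \ref{closing} gives
\begin{equation}\label{shifts}
\#\mathcal S_m\le C^m,\qquad\|h\|_\cH\le(1+\ve)(\ell m)^{H+1/2}+C\sqrt m\quad(h\in\mathcal S_m).
\end{equation}
Set $g^{(m)}_t=g_{(mt)\wedge1}$, so that $\|g^{(m)}\|_\cH\le C\sqrt m$. Define $\xi_t$ everywhere on $\cW_0$ by \eqref{xi} with the direction $g^{(m)}$. After time $1/m$, the vector $\xi_t$ is transported by the derivative of the flow.

Let $\cA\subset\cW_0$ be a Borel set of measure at least $1/2$ on which the lift has bounded $1/p$-H\"older norm. We claim that there is $c_1>0$ such that, for all large $m$ and every $w\in\cA$, some $h\in\mathcal S_m$ satisfies
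\begin{equation}\label{target}
w+h\in A_m:=\{w'\in\cW_0:\ |\nabla f(y_1(w'))\,\xi_1(w')|\ge c_1e^{\alpha m}\}.
\end{equation}

We choose $h$ cell by cell. Only finitely many controls occur, and the cost is invariant under rescaling of time. So Lemma \ref{short} applies on every cell, with an error $O(m^{-1/p})$ which is uniform in $w\in\cA$, in the cell and in the control.

Consider the solution driven by $w+h$. On the first cell, the lemma shows that $y_{1/m}\to a$ and that $\xi_{1/m}$ tends to the vector \eqref{init}, uniformly in $w\in\cA$. Hence $y_{1/m}\in\mathcal B$, $\xi_{1/m}\in\mathcal C$ and $|\xi^+_{1/m}|\ge c'>0$ for large $m$. On each middle cell, choose the control assigned in Step 2 to the current position. For large $m$ the flow over that cell satisfies \eqref{return}. By \eqref{cone} and induction,
\[
y_{1-1/m}\in\mathcal B,\qquad|\xi^+_{1-1/m}|\ge c'e^{\alpha(m-2)}.
\]
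On the last cell, choose a control attaining the maximum in \eqref{out} for $(y_{1-1/m},\xi_{1-1/m})$. For large $m$ we get $|\nabla f(y_1)\xi_1|\ge c|\xi_{1-1/m}|$. This proves \eqref{target}.

\smallskip\noindent{\it Step 4: the probability.}
By Step 3, $\cA\subset\bigcup_{h\in\mathcal S_m}(A_m-h)$. So there is a single deterministic $h\in\mathcal S_m$ with $\mu(A_m-h)\ge C^{-m}/2$. Since $m=o(m^{1+2H})$, fact {\bf(b)} and \eqref{shifts} give, on letting $m\to\infty$ and then $s\searrow1$,
\[
\liminf_{m\to\infty}(\ell m)^{-(1+2H)}\log\mu(A_m)\ge-(1+\ve)^2/2 .
\]
By {\bf(R4)}, $\|DF\|\ge c_2m^{-1/2}e^{\alpha m}$ almost surely on $A_m$, for some $c_2>0$. For large $L$, the least $m$ for which this bound exceeds $e^L$ satisfies $\ell m\sim L/((1-\ve)\gamma)$. Letting $\ve\searrow0$ completes the proof.
\end{proof}

\section{Convergence rate of the chaos expansion}

We can now prove our main theorem. Theorem \ref{simple} is the case where $H=1/2$ and $f$ is the inclusion.

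\begin{theorem}\label{main}
Let $H\in(1/4,1/2]$ and $T>0$. Let $y$ solve \eqref{sde} driven by fBM with Hurst parameter $H$, and let $F=f(y_T)$. With $\gamma_H$ as in \eqref{gamma}, set
\[
\Theta:=\frac1{2T^{2H}(2\gamma_H)^{1+2H}}\in(0,\infty].
\]
{\rm(i)} If $V_0,\dots,V_d$ and $f$ are real-analytic, then
\[
\limsup_{n\to\infty}\frac{\log\cE_n(F)}{(\log n)^{1+2H}}\le-\Theta .
\]
{\rm(ii)} If $V_0,\dots,V_d$ and $f$ are smooth and satisfy {\bf(A1)} and {\bf(A2)}, then
\[
\liminf_{n\to\infty}\frac{\log\cE_n(F)}{(\log n)^{1+2H}}\ge-\Theta .
\]
In particular, for analytic data satisfying {\bf(A1)} and {\bf(A2)} the limit exists and equals $-\Theta$.
\end{theorem}

\begin{proof}
The rescaling $w\mapsto(T^{-H}w_{Tt})_{0\le t\le1}$ preserves the chaos decomposition. It turns \eqref{sde} into an equation on $[0,1]$ with vector fields $TV_0,T^HV_1,\dots,T^HV_d$. Since $\omega_{T^Hu}=T^{2H/(1+2H)}\omega_u$, the new expansion rate is $T^{2H/(1+2H)}\gamma_H$. So we may assume $T=1$.

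Assertion (i) follows from Propositions \ref{direct} and \ref{holo} by letting $b\searrow\gamma_H$.

Assertion (ii) is trivial if $\gamma_H=0$. Otherwise, apply Propositions \ref{inverse} and \ref{tail} with $L=\log(C\sqrt n(\log n)^5)\sim\frac12\log n$. We get
\[
\exp\big(-(\Theta+o(1))(\log n)^{1+2H}\big)\le C\big(e^{-(\log n)^3}+\cE_n(F)^{1-\ve}\big).
\]
The first term on the right is negligible, and $\ve\in(0,1)$ is arbitrary.
\end{proof}

The theorem also determines the growth of the Sobolev norms of $F$. Let $\mathcal L=-\sum_mm\Pi_m$ be the Ornstein--Uhlenbeck operator.

\begin{corollary}
For analytic data satisfying {\bf(A1)}, {\bf(A2)} and $\gamma_H>0$,
\[
\log\E\big[|(-\mathcal L)^{k/2}F|^2\big]\sim HT\Big(\frac{4\gamma_Hk}{1+2H}\Big)^{1+\frac1{2H}}\qquad\text{as }k\to\infty .
\]
For $H=1/2$ the right hand side is $2\gamma^2Tk^2$.
\end{corollary}

\begin{proof}
The expectation equals $\sum_mm^ka_m$. It is at least $\sup_nn^k\cE_n(F)$ and at most $\sum_{n\ge0}(n+1)^k\cE_n(F)\le2\sup_n(n+1)^{k+2}\cE_n(F)$. By Theorem \ref{main}, its logarithm is asymptotic to $\max_{x\ge0}(kx-\Theta x^{1+2H})$, which is the stated expression.
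\end{proof}

\begin{example}
On the unit circle with angle $x$, let $V_1=\cos x\,\partial_x$ and $V_2=\sin x\,\partial_x$, and let $V_0$ be analytic. We have $[V_1,V_2]=\partial_x$ and $[\partial_x,V_1]=-V_2$. So {\bf(A1)} holds, and the jet condition of Lemma \ref{generic} holds at $x=0$. Since
\[
\log\nabla\phi^u=\int(-\sin x_t\,du^1_t+\cos x_t\,du^2_t)\le\mathrm{length}(u),
\]
with equality for $x_0=0$ and $u_t=(0,t)$, we get $\gamma_{1/2}=1$. Thus, for Brownian motion and every nonconstant analytic $f$,
\[
\cE_n(f(y_T))=\exp\Big(-(1+o(1))\frac{(\log n)^2}{8T}\Big).
\]
\end{example}

\begin{remark}\label{hpsrem}
If the number of basis functions in \cite[Theorem 3.3]{hps} is sent to infinity, that statement gives $\cE_n(Y_1)\le C/(n+1)!$ for scalar It\^o equations whose coefficients have all derivatives of positive order bounded by one constant. This hypothesis holds for
\[
dY_t=2\cos(Y_t/2)\,dw_t-\tfrac12\sin Y_t\,dt,\qquad Y_0=0,
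\]
whose solution is $Y_t=2\arctan(\sinh w_t)$. The $m$th normalized Hermite polynomial is bounded by $C^{m}$ on each compact subset of $\C$. A factorial bound would therefore make $2\arctan(\sinh z)$ entire, whereas its derivative $2/\cosh z$ has poles. So the factorial rate already fails in this example.
\end{remark}

\begin{remark}
We end with three comments on Theorem \ref{main}.
\\
(i) Iterated integrals of $(w,\lambda)$ of order at most $n$ lie in the sum of the chaoses of order at most $n$. Hence the lower bound also applies to the mean-square error of any linear combination of them. This includes stochastic Taylor polynomials on $[0,T]$ and linear functionals of the truncated signature.
\\
(ii) For analytic data satisfying {\bf(A1)}, {\bf(A2)} and $\gamma_H>0$, the least order $n$ which achieves mean-square error $\delta$ satisfies
\[
\log n\sim2\gamma_H\big(2T^{2H}\log(1/\delta)\big)^{1/(1+2H)}\qquad\text{as }\delta\searrow0 .
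\]
(iii) If $\gamma_H=0$, for instance if $V_1,\dots,V_d$ are Killing fields, the theorem says for analytic data that $\cE_n(F)$ decays faster than $\exp(-C(\log n)^{1+2H})$ for every $C$. We do not determine the finer rate in that case.
\end{remark}

\end{document}
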